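\documentclass[a4paper,12pt]{article}
\usepackage{amsmath, amssymb, amsthm, enumitem}
\usepackage[margin=2cm]{geometry}
\newtheorem{cor}{Corollary}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{defn}{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}

\title{\Large\textbf{A short proof of the incidence theorem for line grids with touching inscribed conics}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Six generic lines in the projective plane form a $2\times2$ grid of quadrilaterals. Bobenko and Fairley proved that six conditions on such a grid are equivalent, among them the existence of a conic tangent to all the lines and the existence of touching inscribed conics. We derive all the equivalences from one elementary formula for the conics inscribed in a quadrilateral. The formula gives the family of touching inscribed conics explicitly. At one value of the parameter the four conics merge into the common conic, and at the opposite value their tangency points are collinear along the strips. The results for larger grids and for Koenigs nets follow from the same formula.
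\end{abstract}

\section{Introduction}

Line grids whose quadrilaterals have inscribed circles go back to B\"ohm \cite{Bohm} and were studied in depth by Akopyan and Bobenko \cite{AB}. Bobenko and Fairley \cite{BF} proposed a projective counterpart, in which every quadrilateral carries an inscribed conic and neighbouring conics touch their common edge-line at the same point. The central result of their paper is an incidence theorem for a grid of six lines \cite[Theorem~7]{BF}. (Statement numbers refer to the arXiv version of November 2019.) It implies that the lines of a generic grid with touching inscribed conics are all tangent to one conic. The construction and visualisation of such nets are the subject of \cite{Kastberger}. Affolter and Fairley \cite{AF} have generalised the common conic to an inscribed quadric, by working with nets in spaces of higher dimension.

The only proof of the full incidence theorem that we know is the original one. It first describes inscribed conics by Ceva configurations, using the theorems of Ceva, Menelaus and Brianchon and the complete quadrilateral theorem. It then proves a porism by composing central projections, and passes to the multi-ratio condition for Koenigs nets. Finally, it recovers the common conic with the dual of Steiner's theorem and the cross-axis theorem.

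In this paper we give a proof that needs none of these results. Section~\ref{sec:prelim} contains the single lemma on which it rests, proved by a dimension count and the product rule. In Section~\ref{sec:six} we prove the incidence theorem (Theorem~\ref{thm:main}) by showing that each of its six conditions says the same thing: the four intersection points of diagonals can be written as $[u_i+v_j]$, where $[u_1],[u_2],[v_1],[v_2]$ are the neighbours of the central vertex. After the lemma, the only computations are sums and differences of vectors. Section~\ref{sec:nets}, which is not needed for Theorem~\ref{thm:main}, treats Koenigs nets and larger grids.

Several ingredients are borrowed. The tangential pencil of conics is classical, see for instance \cite[Section~2.6]{Izmestiev}. Writing tangency points as sums of rescaled vertices is a device of \cite{BF}, and our change of sign $t\mapsto-t$ is the involution of \cite[Lemma~1]{BF}. Comparing two conics, each tangent to five of the lines, through a common tangency point is also the last step of the original proof. The representatives $u_i,v_j$ are a local form of the Moutard representatives of Bobenko and Suris \cite{DDG}. The view of the common conic as an instance of touching conics that all coincide appears in \cite{AF}. Our contribution is the direct route from the pencil to all six conditions.

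\section{Preliminaries}\label{sec:prelim}

Points of the real projective plane are written $[u]$, with $u\in\R^3\setminus\{0\}$. Lines are \emph{generic} if no three of them meet in a point. The four edge-lines of a quadrilateral are always assumed to be generic. Hence the intersection point of its diagonals lies on no edge-line.

We describe conics by their tangent lines. If $\xi$ is the coordinate vector of a line, put $u(\xi):=u^T\xi$. In this way a vector $u$ is a linear form which vanishes on the lines through $[u]$, and a product $uv$ is a quadratic form, with gradient
\begin{equation}\label{eq:product}
\nabla(uv)(\xi)=v(\xi)\,u+u(\xi)\,v.
\end{equation}
A \emph{conic} is a non-zero quadratic form $\Phi(\xi)$, up to a factor. The line $\xi$ is \emph{tangent} if $\Phi(\xi)=0$, and its \emph{tangency point} is $[\nabla\Phi(\xi)]$, provided that the gradient is not zero. For a non-degenerate conic $x^TAx=0$ these are the usual notions: $\Phi(\xi)=\xi^TA^{-1}\xi$, and $[A^{-1}\xi]$ is the pole of $\xi$.

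\begin{defn}\label{defn:inscribed}
A conic is \emph{inscribed} in a quadrilateral if it is tangent to the four edge-lines at points that are not vertices.
\end{defn}

Consider a quadrilateral with consecutive vertices $[o],[u],[w],[v]$ whose diagonals meet at $r$. We call the representatives \emph{normalised} if $r=[u+v]=[o+w]$. This can always be achieved by rescaling $v$ and $w$.

\begin{lem}\label{lem:pencil}
Let the representatives be normalised, say $u+v=\gamma(o+w)$ with $\gamma\neq0$.
\begin{enumerate}[label=(\alph*)]
\item The inscribed conics are
\[
\C(t):=uv+t\gamma\,ow,\qquad t\in\R\setminus\{0\}.
\]
The tangency points of $\C(t)$ are $[u+to]$, $[v+to]$, $[v+tw]$, $[u+tw]$. In particular, any one of them determines the conic.
\item The tangency points on two opposite edge-lines are collinear with $r$.
\item The non-degenerate conics tangent to the four edge-lines are the $\C(t)$ with $t\ne0,-\gamma$.
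\end{enumerate}
\end{lem}

\begin{proof}
The product of the two ends of an edge vanishes on every edge-line except the opposite one. So the four edge-lines impose independent conditions on the $6$-dimensional space of quadratic forms. The forms vanishing on all four are therefore $s\,uv+t\gamma\,ow$ with $s,t\in\R$.

On the edge-line $\xi$ through $[o]$ and $[u]$ we have $v(\xi)=\gamma w(\xi)\neq0$. By (\ref{eq:product}), the gradient there is $v(\xi)(su+to)$. The other edge-lines follow by exchanging $u$ with $v$ and $o$ with $w$. The tangency points are vertices exactly when $st=0$, which proves (a).

The two vectors listed for a pair of opposite edge-lines add up to $(\gamma+t)(o+w)$, which proves (b). Finally, $uv$ and $ow$ are degenerate, and
\[
uv+t\gamma\,ow=(u+to)(v+to)-t(t+\gamma)\,o^2 .
\]
Since $u+to$, $v+to$, $o$ is a basis, this proves (c).
\end{proof}

The one degenerate inscribed conic, $\C(-\gamma)$, is the product of the two points in which opposite edge-lines meet. As a point conic it is the double line through them. It is the degenerate inscribed conic described after \cite[Lemma~1]{BF}, and Definition~\ref{defn:inscribed} agrees with the convention of \cite[Remark~3.6]{AF}.

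Lemma~\ref{lem:pencil} includes the familiar fact that \emph{five generic lines are tangent to exactly one conic, which is non-degenerate}. Indeed, the three degenerate forms $uv$, $ow$, $\C(-\gamma)$ are products of intersection points of four of the lines, so none of them vanishes on the fifth line. That line therefore selects exactly one $t$, and $t\neq0,-\gamma$.

\section{Six lines and five conics}\label{sec:six}

\subsection{The incidence theorem}

Generic lines $k_0,\dots,k_m$ and $l_0,\dots,l_n$ form an $m\times n$ grid. Its quadrilateral $Q_{i,j}$ has the pairs of opposite edge-lines $k_{i-1},k_i$ and $l_{j-1},l_j$, and the diagonals of $Q_{i,j}$ meet at $r_{i,j}$. An \emph{instance of touching inscribed conics} is a choice of an inscribed conic in each $Q_{i,j}$ such that any two quadrilaterals with a common edge have the same tangency point on the line of that edge. As in \cite{BF}, the tangency points of the conic in $Q_{i,j}$ on $l_{j-1}$, $l_j$, $k_{i-1}$, $k_i$ are denoted by $K_{i-1,i}l_{j-1}$, $K_{i-1,i}l_j$, $k_{i-1}L_{j-1,j}$, $k_iL_{j-1,j}$.

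\begin{thm}[Bobenko and Fairley]\label{thm:main}
For the $2\times2$ grid of six generic lines $k_0,k_1,k_2,l_0,l_1,l_2$, the conditions below are equivalent.
\begin{enumerate}[label=(\roman*)]
\item Some non-degenerate conic is tangent to all six lines.
\item There is an instance of touching inscribed conics for which each of the four sets
\begin{align*}
&\{K_{i-1,i}l_0,\ r_{i,1},\ K_{i-1,i}l_1,\ r_{i,2},\ K_{i-1,i}l_2\},&& i=1,2,\\
&\{k_0L_{j-1,j},\ r_{1,j},\ k_1L_{j-1,j},\ r_{2,j},\ k_2L_{j-1,j}\},&& j=1,2,
\end{align*}
is contained in a line.
\item There is an instance of touching inscribed conics.
\item There is a $1$-parameter family of instances of touching inscribed conics.
\item The lines $(r_{1,1},r_{2,1})$ and $(r_{1,2},r_{2,2})$ meet $l_1$ at the same point.
\item The lines $(r_{1,1},r_{1,2})$ and $(r_{2,1},r_{2,2})$ meet $k_1$ at the same point.
\end{enumerate}
\end{thm}

\begin{proof}
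Name the nine vertices as follows, so that $Q_{i,j}$ has the vertices $[o],[u_i],[w_{i,j}],[v_j]$.
\[
\begin{array}{c|ccc}
l_2 & [w_{1,2}] & [v_2] & [w_{2,2}]\\
l_1 & [u_1] & [o] & [u_2]\\
l_0 & [w_{1,1}] & [v_1] & [w_{2,1}]\\ \hline
 & k_0 & k_1 & k_2
\end{array}
\]
We compare the six conditions with a seventh:
\begin{equation}
\text{$u_1,u_2,v_1,v_2$ can be scaled so that $r_{i,j}=[u_i+v_j]$ for all $i,j\in\{1,2\}$.}\tag{$*$}
\end{equation}

\emph{Step 1: (v) and (vi) are each equivalent to $(*)$.} Scale $v_1,u_2,v_2$ in turn so that
\[
r_{1,1}=[u_1+v_1],\qquad r_{2,1}=[u_2+v_1],\qquad r_{1,2}=[u_1+v_2].
\]
This fixes the four vectors up to a common factor. Write $r_{2,2}=[\mu u_2+v_2]$, so that $(*)$ means $\mu=1$. The two lines in (v) meet $l_1$ at $[u_1-u_2]$ and $[u_1-\mu u_2]$, so (v) also means $\mu=1$. Exchanging the two families of lines preserves $(*)$ and turns (v) into (vi).

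\smallskip
\emph{Step 2: each of (i)--(iv) implies $(*)$.} Conditions (ii) and (iv) contain (iii). Condition (i) implies (iii) too, since by Lemma~\ref{lem:pencil}(c) the common conic is inscribed in all four quadrilaterals. Given (iii), scale $u_i$ and $v_j$ so that the tangency points on the four edges at $[o]$ are $[u_i+o]$ and $[v_j+o]$. If $o,u,w,v$ are normalised representatives for $Q_{i,j}$ and its conic is $\C(t)$, then Lemma~\ref{lem:pencil}(a) gives $u=tu_i$ and $v=tv_j$. Hence $r_{i,j}=[u+v]=[u_i+v_j]$.

\smallskip
From now on assume $(*)$. Fix $o$ and scale each $w_{i,j}$ so that $r_{i,j}=[o+w_{i,j}]$. Let $\C_{i,j}(t)$ be the conic that Lemma~\ref{lem:pencil} inscribes in $Q_{i,j}$.

\smallskip
\emph{Step 3: $(*)$ implies (iv).} The conic $\C_{i,j}(t)$ touches $l_1$ at $[u_i+to]$, which does not depend on $j$. It touches $k_1$ at $[v_j+to]$, which does not depend on $i$. So every $t\ne0$ gives an instance of touching inscribed conics.

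\smallskip
\emph{Step 4: $(*)$ implies (i).} Let $\D_j$ be the non-degenerate conic tangent to the five edge-lines of $Q_{1,j}$ and $Q_{2,j}$. It is inscribed in both quadrilaterals. If $[v_j+\tau_jo]$ is its tangency point on $k_1$, then $\D_j=\C_{1,j}(\tau_j)=\C_{2,j}(\tau_j)$ by Lemma~\ref{lem:pencil}(a). Its tangency point on $l_1$ is therefore
\[
[u_1+\tau_jo]=[u_2+\tau_jo]=[u_1-u_2],
\]
where the third representative is the difference of the first two. This point does not depend on $j$, so $\tau_1=\tau_2=:\tau$. Lemma~\ref{lem:pencil}(a), applied to a quadrilateral with the edge-lines $k_0,k_1,k_2,l_1$, now gives $\D_1=\D_2$. Thus the four conics $\C_{i,j}(\tau)$ are one non-degenerate conic, tangent to all six lines.

\smallskip
\emph{Step 5: $(*)$ implies (ii).} The common conic touches $k_1$ at $p=[v_1+\tau o]=[v_2+\tau o]$ and $l_1$ at $q=[u_1+\tau o]=[u_2+\tau o]$. Take the instance $\C_{i,j}(-\tau)$, for which $K_{i-1,i}l_1=[u_i-\tau o]$ and $k_1L_{j-1,j}=[v_j-\tau o]$. We have
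\[
u_i+v_j=(u_i-\tau o)+(v_j+\tau o)=(u_i+\tau o)+(v_j-\tau o).
\]
So the line $(p,K_{i-1,i}l_1)$ contains $r_{i,1}$ and $r_{i,2}$, and the line $(q,k_1L_{j-1,j})$ contains $r_{1,j}$ and $r_{2,j}$. By Lemma~\ref{lem:pencil}(b), a line through $r_{i,j}$ and one tangency point of $\C_{i,j}(-\tau)$ contains the opposite tangency point. Hence these four lines contain the four sets in (ii).
\end{proof}

\subsection{Degenerate and coincident conics}

Theorem~\ref{thm:main} remains true if the four conics in (iii) and (iv) are required to be non-degenerate and distinct. By Lemma~\ref{lem:pencil}(c), non-degeneracy excludes at most four values of $t$ in Step~3. For $t\ne\tau$ we have $[u_1+to]\neq[u_2+to]$ and $[v_1+to]\neq[v_2+to]$, so the four conics are distinct.

In (ii) the instance is unique, because the points $r_{i,j}$ determine the four lines and hence all the tangency points. Its conic in $Q_{i,j}$ is non-degenerate unless $\tau$ equals the constant $\gamma$ of $Q_{i,j}$. This is the exceptional case noted in \cite{BF}, and it does occur. If the six lines are tangent to a circle and $Q_{1,1}$ is a square, then $(r_{1,1},r_{1,2})$ is parallel to $l_0$ and $l_1$, and the conic in $Q_{1,1}$ has to touch both lines at the same point at infinity. So the statement of (ii) itself requires that the degenerate inscribed conic be admitted.

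\section{Larger nets with touching inscribed conics}\label{sec:nets}

\subsection{Porism and Koenigs nets}

A \emph{Q-net} is a map from $\Z^2$, or from a rectangle in $\Z^2$, to a projective space such that every elementary quadrilateral is planar. Lemma~\ref{lem:pencil} applies in the plane of each quadrilateral. Representatives of the vertices of a Q-net are \emph{normalised} if they are normalised in every quadrilateral.

\begin{prop}\label{prop:porism}
Given an instance of touching inscribed conics on a Q-net, there are normalised representatives such that the tangency point on each edge is the sum of its two ends. Conversely, normalised representatives give a $1$-parameter family of instances.
\end{prop}

\begin{proof}
Let $[y]$ and $[y']$ be the ends of an edge. Requiring its tangency point to be $[y+y']$ determines each of $y,y'$ linearly from the other. By Lemma~\ref{lem:pencil}(a), around a quadrilateral this rule reads $u\mapsto to\mapsto v\mapsto tw\mapsto u$. So it closes up, and the four representatives are normalised. The domain is simply connected, so one initial representative extends to the whole net.

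Conversely, colour the vertices alternately black and white, and in each quadrilateral take $\C(t)$ with the black vertices as $o$ and $w$. On an edge with white end $u$ and black end $o$, both adjacent conics have the tangency point $[u+to]$.
\end{proof}

Bobenko and Suris \cite[Section~2.3]{DDG} showed that a Q-net is a Koenigs net if and only if it has representatives satisfying a Moutard equation
\[
y_{i+1,j+1}-y_{i,j}=a_{i,j}\,(y_{i+1,j}-y_{i,j+1}),\qquad a_{i,j}\in\R.
\]
This equation says precisely that the representatives $(-1)^iy_{i,j}$ are normalised. Thus Proposition~\ref{prop:porism} also gives the characterisation of Koenigs nets by touching inscribed conics \cite[Theorem~5]{BF}. According to \cite{AF}, that characterisation was found independently by M\"uller and Peternell.

\subsection{Line grids of arbitrary size}

The following statement is \cite[Corollary~4]{BF}.

\begin{cor}
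For an $m\times n$ grid of generic lines with $m\ge2$ and $n\ge3$, the conditions below are equivalent.
\begin{enumerate}[label=(\roman*)]
\item Some non-degenerate conic is tangent to all the lines.
\item There is an instance of touching inscribed conics for which each set $\{K_{i-1,i}l_j\}_{j=0}^n$ and each set $\{k_iL_{j-1,j}\}_{i=0}^m$ is contained in a line.
\item There is an instance of touching inscribed conics.
\item There is a $1$-parameter family of instances of touching inscribed conics.
\item Each set $\{r_{i,j}\}_{j=1}^n$ and each set $\{r_{i,j}\}_{i=1}^m$ is contained in a line.
\item Each set $\{r_{i,j}\}_{j=1}^n$ is contained in a line.
\end{enumerate}
\end{cor}

\begin{proof}
Conditions (iii) and (iv) are equivalent by Proposition~\ref{prop:porism}, (ii) contains (iii), and (v) contains (vi). Given (iii), Theorem~\ref{thm:main} provides a conic for each $2\times2$ subgrid. Neighbouring subgrids share five lines, so these conics coincide and (i) holds.

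Assume (i), and apply Proposition~\ref{prop:porism} to the instance in which every conic is the common one. Then $\tau=1$ in each $2\times2$ subgrid. In the instance $t=-1$ the tangency point on each edge is the difference of its ends, so it restricts to the instance of Step~5 on each subgrid. Along a strip, the lines obtained from two consecutive subgrids share a point $r_{i,j}$ and a tangency point of the conic in $Q_{i,j}$. Hence they coincide, which proves (ii) and (v).

Assume (vi). Fix $i$ and let $g$ be the line containing $r_{i,1},\dots,r_{i,n}$. For $1\le j<n$, let $\D_j$ be the conic tangent to the five edge-lines of $Q_{i,j}$ and $Q_{i,j+1}$. The points $r_{i,j}$ and $r_{i,j+1}$ are distinct, as they lie on different diagonals through the vertex $k_i\cap l_j$. By Lemma~\ref{lem:pencil}(b), the line joining the tangency points of $\D_j$ on $k_{i-1}$ and $k_i$ contains both, so it is $g$. Thus every $\D_j$ touches $k_i$ at $g\cap k_i$, and Lemma~\ref{lem:pencil}(a) gives $\D_1=\dots=\D_{n-1}$. This conic is tangent to $k_{i-1},k_i,l_0,\dots,l_n$. The conics for $i$ and $i+1$ share the five tangents $k_i,l_0,l_1,l_2,l_3$, so they coincide and (i) holds.
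\end{proof}

\end{document}
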